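\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, fullpage, hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Universality for random matrices with equi-spaced external source: a short proof by comparison of kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Claeys and Wang showed that the correlation kernel of the Hermitian matrix model with equi-spaced external source tends to the sine kernel in the bulk and to the Airy kernel at the edges. We give a short proof that uses no asymptotics of biorthogonal polynomials. One elementary inequality compares the kernel with that of a unitary ensemble without source, and transfers the classical bulk and edge limits at the same time.
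\end{abstract}

\section{Introduction}

\paragraph{The model}

Let $V:\R\to\R$ be real analytic and strongly convex, that is, $\inf V''>0$. Let $A$ be the diagonal matrix with entries $0,\frac1n,\dots,\frac{n-1}{n}$. Our subject is the random $n\times n$ Hermitian matrix with law proportional to
\[
  e^{-n\Tr (V(M)-AM)}\,dM .
\]
Ensembles with such a source term go back to \cite{BH, ZJ}, and the equi-spaced case was studied in \cite{CW14, CW22}.

\paragraph{The model as a biorthogonal ensemble}

Write $\Delta(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i)$. The eigenvalues of $M$ have joint density proportional to
\[
  \Delta(\lambda)\,\Delta(e^{\lambda_1},\dots,e^{\lambda_n})\prod_{j=1}^n e^{-nV(\lambda_j)},
\]
so they form a biorthogonal ensemble \cite{Borodin}. Let $p_j,q_j$ be the monic polynomials of degree $j$, depending on $n$, with $\int_\R p_j(x)q_k(e^x)e^{-nV(x)}dx=h_j\delta_{jk}$. The eigenvalue process is determinantal with kernel
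\begin{equation}\label{kernel}
  K_n(x,y)=e^{-\frac n2(V(x)+V(y))}\sum_{j=0}^{n-1}\frac{p_j(x)\,q_j(e^y)}{h_j}.
\end{equation}

\paragraph{Goal of the paper}

The obstacle to finding the local limits of \eqref{kernel} is that no Christoffel--Darboux formula collapses the sum. Claeys and Wang \cite{CW22} overcame it using asymptotics of $p_j$ and $q_j$, uniform in $j/n$, which come from the vector Riemann--Hilbert analysis of \cite{CW14}. At the edge they sum these over four ranges of $j$. In the bulk they construct an approximate Christoffel--Darboux formula and evaluate its coefficients. A summation method had been used earlier at the hard edge of Muttalib--Borodin ensembles \cite{WZ}.

We prove their theorem without estimating any $p_j$, $q_j$ or $h_j$. From \cite{CW14} we take only the description of the equilibrium measure, which is needed even to state the result, and from \cite{CW22} we take nothing. The other inputs are two standard facts about unitary ensembles \emph{without} source: their sine and Airy limits, and the boundedness of their linear statistics. These are quoted in Proposition~\ref{prop:unitary}. The passage from the orthogonal to the biorthogonal setting is proved in full.

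The idea of absorbing the mean of a smooth pair interaction into the potential, and treating the remainder in Fourier variables, is not ours. G\"otze and Venker \cite{GV} used it to compare repulsive particle systems with unitary ensembles in the bulk, and Kriecherbauer and Venker \cite{KV} did so at the edge; see also \cite{Shcherbina}. The results of \cite{GV, KV} concern correlation functions, and assume a rapidly decaying interaction and a sufficiently convex potential. Here the interaction grows linearly, and we need the non-symmetric kernel itself. What we add is the pointwise inequality of Lemma~\ref{lem:compare}. Its proof tests two reproducing kernels against each other, in the spirit of Kerzman and Stein \cite{KS} and of Lubinsky \cite{Lubinsky}.

\subsubsection*{Statement of results}

The equilibrium measure $\mu$ is the probability measure on $\R$ that minimizes
\[
  -\frac12\iint\log|x-y|\,d\mu(x)d\mu(y)-\frac12\iint\log|e^x-e^y|\,d\mu(x)d\mu(y)+\int V\,d\mu .
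\]
By \cite{CW14}, its support is an interval $[a,b]$, and its density $\psi$ satisfies
\begin{equation}\label{sqrt}
  \psi(x)\sim\alpha\sqrt{x-a}\quad(x\searrow a),\qquad
  \psi(x)\sim\beta\sqrt{b-x}\quad(x\nearrow b),
\end{equation}
with $\alpha,\beta>0$. Put
\begin{gather*}
  F(x)=\frac12\int\log\frac{e^x-e^y}{x-y}\,d\mu(y),\\
  \K_{\sin}(\xi,\eta)=\frac{\sin\pi(\xi-\eta)}{\pi(\xi-\eta)},\qquad
  \K_{\Ai}(\xi,\eta)=\frac{\Ai(\xi)\Ai'(\eta)-\Ai'(\xi)\Ai(\eta)}{\xi-\eta}.
\end{gather*}
Fix $x^*\in(a,b)$. The three scaling regimes are
\begin{equation}\label{regimes}
\begin{aligned}
  &\text{bulk:} & \rho_n&=\psi(x^*)n, & x_n(\xi)&=x^*+\xi/\rho_n, & \K&=\K_{\sin},\\
  &\text{right edge:} & \rho_n&=(\pi\beta n)^{2/3}, & x_n(\xi)&=b+\xi/\rho_n, & \K&=\K_{\Ai},\\
  &\text{left edge:} & \rho_n&=(\pi\alpha n)^{2/3}, & x_n(\xi)&=a-\xi/\rho_n, & \K&=\K_{\Ai}.
\end{aligned}
\end{equation}

\begin{theorem}[Claeys--Wang]\label{thm}
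Let $V$ be real analytic and strongly convex. In each regime \eqref{regimes}, with $u=x_n(\xi)$ and $v=x_n(\eta)$,
\begin{equation}\label{limit}
  \lim_{n\to\infty}\frac{e^{n(F(u)-F(v))}}{\rho_n}\,K_n(u,v)=\K(\xi,\eta),
\end{equation}
uniformly for $\xi,\eta$ in compact subsets of $\R$. In the bulk, the exponential factor may be replaced by its limit $e^{F'(x^*)(\xi-\eta)/\psi(x^*)}$.
\end{theorem}

\begin{remark}
In the arXiv version of \cite{CW22}, the bulk limit is printed with $\pi\psi(x^*)$ in place of $\psi(x^*)$ and with the same right-hand side. This is a misprint of normalization: it would give $K_n(x,x)\sim\pi n\psi(x)$, whereas $\int K_n(x,x)dx=n$. With that scaling, \eqref{limit} gives the limit $\sin(\xi-\eta)/(\pi(\xi-\eta))$.
\end{remark}

\begin{remark}
We use convexity only through Proposition~\ref{prop:eq} and the growth $V(x)/|x|\to\infty$. The proof therefore covers every $V$ that is one-cut regular in the sense of \cite{CW14}.
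\end{remark}

\subsubsection*{Outline and heuristics of the proof}

Section~\ref{sec:eq} shows that $\mu$ is also the equilibrium measure of the unitary ensemble with potential $W=V-2F$, and records what we need about that ensemble. Section~\ref{sec:proof} proves Theorem~\ref{thm}.

Apart from a factor $\prod e^{-\lambda_j/2}$, the two ensembles differ by a weight $G(\lambda)\in(0,1]$. This weight is Lipschitz in each eigenvalue and has mean bounded below, uniformly in $n$. The difference of the two kernels can be written in terms of the change of $G$ when one eigenvalue moves from $y$ to $z$, integrated against the unitary kernel $P_n(y,z)$. Since $P_n(y,\cdot)$ concentrates near $y$, both in the bulk and at the edges, the difference is negligible.

\section{Equilibrium measure and asymptotics for a unitary ensemble}\label{sec:eq}

\subsection{Equilibrium measure}

\begin{prop}[{\cite[Theorem 3]{CW14}}]\label{prop:eq}
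The measure $\mu$ is supported on an interval $[a,b]$. Its density $\psi$ is continuous, positive on $(a,b)$, and satisfies \eqref{sqrt}. For some constant $\ell$,
\begin{equation}\label{EL}
  \int\log|x-y|\,d\mu(y)+\int\log|e^x-e^y|\,d\mu(y)-V(x)\le\ell,\qquad x\in\R,
\end{equation}
with equality if and only if $x\in[a,b]$.
\end{prop}

We have
\begin{equation}\label{s}
  \log\frac{e^x-e^y}{x-y}=\frac{x+y}{2}+s(x-y),\qquad s(x):=\log\frac{\sinh(x/2)}{x/2},
\end{equation}
and hence
\begin{equation}\label{F}
  2F(x)=\frac x2+\int s(x-y)\,d\mu(y)+\text{const}.
\end{equation}
The function $s$ is even and real analytic, $s(0)=0$, and $s(x)=O(|x|)$. So
\[
  W:=V-2F
\]
is real analytic on $\R$, and $W(x)/|x|\to\infty$ as $|x|\to\infty$. In terms of $W$, condition \eqref{EL} reads
\[
  2\int\log|x-y|\,d\mu(y)-W(x)\le\ell,
\]
with equality exactly on $[a,b]$. This is the Euler--Lagrange condition that characterizes the usual equilibrium measure in the field $W$ \cite{ST}, so that measure is $\mu$. The inequality is strict off $[a,b]$, and $\psi$ is positive inside with square-root behavior at the ends. Thus $W$ is \emph{one-cut regular} in the usual sense for unitary ensembles.

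\subsection{Asymptotics for the unitary ensemble}

Let $\E_n$ be the expectation for the probability density on $\R^n$ proportional to $\Delta(\lambda)^2\prod_j e^{-nW(\lambda_j)}$. Its correlation kernel $P_n(x,y)$ is the kernel of the orthogonal projection of $L^2(\R)$ onto the functions $p\,e^{-nW/2}$, where $p$ is a polynomial of degree less than $n$. In particular, $P_n$ is symmetric, and
\begin{equation}\label{proj}
  \int P_n(y,z)^2dz=P_n(y,y),\qquad P_n(y,z)^2\le P_n(y,y)P_n(z,z).
\end{equation}
To $\lambda\in\R^n$ we attach the signed measure of total mass zero
\[
  \nu=\sum_{j=1}^n\delta_{\lambda_j}-n\mu,
\]
and we write $\nu(f)=\int f\,d\nu$ and $\widehat\nu(t)=\int e^{itx}d\nu(x)$. The following holds for every real analytic one-cut regular $W$ with $W(x)/|x|\to\infty$ and equilibrium measure $\mu$.

\begin{prop}\label{prop:unitary}
\begin{itemize}
\item[(a)] In each regime \eqref{regimes}, $\rho_n^{-1}P_n(x_n(\xi),x_n(\eta))\to\K(\xi,\eta)$, uniformly for $\xi,\eta$ in compact subsets of $\R$.
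\item[(b)] If $f:\R\to\R$ is real analytic and $f(x)=O(|x|)$ as $|x|\to\infty$, then $\sup_n\E_n e^{\nu(f)}<\infty$.
\end{itemize}
\end{prop}

Part (a) is the classical universality theorem for unitary ensembles \cite{DKMVZ, DG}; see \cite[Sections 6.3.3 and 6.4]{Kuijlaars} for an account in this setting. Part (b) is a weak form of the strong Szeg\H{o} theorem for Hankel determinants, which says that $\E_ne^{\nu(f)}$ converges. It goes back to Johansson \cite{Johansson}. In the stated generality it is \cite[Theorem 1.1]{Charlier} without Fisher--Hartwig singularities.

\subsection{Useful corollaries}

We measure how far $P_n(y,\cdot)$ spreads from $y$ by
\[
  D_n(y)=\int\big(e^{3|z-y|}-1\big)P_n(y,z)^2\,dz .
\]

\begin{cor}\label{cor:D}
In each regime \eqref{regimes}, if $y=x_n(\eta_n)$ with $\eta_n\to\eta\in\R$, then $D_n(y)=o(\rho_n)$.
\end{cor}

\begin{proof}
The sine and Airy kernels define orthogonal projections, so $\int\K(\eta,\zeta)^2d\zeta=\K(\eta,\eta)$. Fix $r>0$ and substitute $z=x_n(\zeta)$. By Proposition~\ref{prop:unitary}(a) and Fatou's lemma,
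\[
  \liminf_{n\to\infty}\frac1{\rho_n}\int_{|z-y|<r}P_n(y,z)^2dz\ \ge\ \K(\eta,\eta)=\lim_{n\to\infty}\frac{P_n(y,y)}{\rho_n}.
\]
With \eqref{proj}, this gives $\int_{|z-y|\ge r}P_n(y,z)^2dz=o(\rho_n)$.

For large $z$ a crude bound suffices. Let $\deg p<n$ and $|z|\ge1$. Expand $p$ in Legendre polynomials, which satisfy $|L_k(z)|\le(2|z|)^k$. The Cauchy--Schwarz inequality gives $p(z)^2\le(4|z|)^{2n}\int_{-1}^1p^2$. With $C=\max_{[-1,1]}W$, it follows that
\[
  P_n(z,z)=\max_p\frac{p(z)^2e^{-nW(z)}}{\int p^2e^{-nW}}\le\big(16z^2e^{C-W(z)}\big)^n\le e^{-4n|z|}
  \qquad\text{for }|z|\ge R,
\]
where $R\ge1$ does not depend on $n$. Using \eqref{proj} again,
\[
  D_n(y)\le(e^{3r}-1)P_n(y,y)+e^{3(R+|y|)}\,o(\rho_n)+P_n(y,y)\int_{|z|\ge R}e^{3|z-y|-4n|z|}dz .
\]
Divide by $\rho_n$, let $n\to\infty$, and then let $r\to0$.
\end{proof}

\begin{cor}\label{cor:nu}
There is a constant $C$ such that $\E_n|\widehat\nu(t)|^2\le Ct^2e^{2t}$ for all $n$ and all $t>0$.
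\end{cor}

\begin{proof}
Let $B$ be the real Banach space of functions $f$ that are holomorphic in $|\operatorname{Im}z|<1$ and real on $\R$, with $f(0)=0$ and $\|f\|_B=\sup|f'|<\infty$. On $\R$ we have $|f(x)|\le\|f\|_B|x|$. So for each $n$, the map $f\mapsto\nu(f)$ is a bounded linear operator from $B$ to the $L^2$ space of $\E_n$. Since $x^2\le e^x+e^{-x}$, Proposition~\ref{prop:unitary}(b) shows that $\sup_n\E_n[\nu(f)^2]<\infty$ for each $f\in B$. By the uniform boundedness principle, $\E_n[\nu(f)^2]\le C\|f\|_B^2$ for all $n$ and $f$. Apply this to $\cos(tz)-1$ and $\sin(tz)$, whose norms are at most $te^t$.
\end{proof}

\section{Sine and Airy kernels}\label{sec:proof}

\subsection{Preliminaries}

Let $n\ge2$, and write $\lambda=(\lambda_1,\lambda')$ with $\lambda'\in\R^{n-1}$. Define
\[
  \omega(x)=e^{-nW(x)/2-x/4},\qquad
  \HH=\{p\,\omega:\deg p<n\},\qquad
  \Phi(\lambda)=c_n\Delta(\lambda)\prod_{j=1}^n\omega(\lambda_j),
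\]
where $c_n>0$ is chosen so that $\int\Phi^2d\lambda=1$. Further, let
\[
  Q(\lambda)=-\frac12\iint s(x-y)\,d\nu(x)d\nu(y),\qquad G=e^{-Q},\qquad m_n=\int\Phi^2G\,d\lambda .
\]
We work with the conjugated kernel
\[
  \widetilde K_n(x,y)=e^{(y-x)/4}\,e^{n(F(x)-F(y))}K_n(x,y).
\]
Theorem~\ref{thm} rests on three lemmas, whose proofs follow in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:G}
We have $0<G\le1$ and $|\partial G/\partial\lambda_1|\le\frac12$ on $\R^n$. Moreover, $\inf_n m_n>0$.
\end{lemma}

\begin{lemma}\label{lem:formula}
We have $\int\widetilde K_n(x,z)\varphi(z)dz=\varphi(x)$ for all $\varphi\in\HH$, and
\begin{equation}\label{formula}
  \widetilde K_n(x,y)=\frac n{m_n}\int_{\R^{n-1}}\Phi(x,\lambda')\,\Phi(y,\lambda')\,G(y,\lambda')\,d\lambda'.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:compare}
For all $x,y\in\R$,
\begin{equation}\label{compare}
  \Big|e^{n(F(x)-F(y))}K_n(x,y)-P_n(x,y)\Big|
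  \le\frac{e^{(x-y)/4}}{m_n}\sqrt{\big(P_n(x,x)+D_n(x)\big)\,D_n(y)} .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm}]
Take convergent sequences $\xi_n\to\xi$ and $\eta_n\to\eta$, and put $x=x_n(\xi_n)$, $y=x_n(\eta_n)$ in \eqref{compare}. Then $P_n(x,x)=O(\rho_n)$ by Proposition~\ref{prop:unitary}(a). Both $D_n(x)$ and $D_n(y)$ are $o(\rho_n)$ by Corollary~\ref{cor:D}, and $1/m_n=O(1)$ by Lemma~\ref{lem:G}. So the right-hand side of \eqref{compare} is $o(\rho_n)$, and Proposition~\ref{prop:unitary}(a) gives \eqref{limit} along these sequences. As they are arbitrary, the convergence is uniform on compact sets. In the bulk, Taylor's formula gives $n(F(u)-F(v))=F'(x^*)(\xi-\eta)/\psi(x^*)+O(1/n)$.
\end{proof}

\subsection{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:G}]
Euler's product for $\sinh$ gives $s(x)=\sum_{k\ge1}\log\big(1+x^2/(2\pi k)^2\big)$. For $c>0$ we have $\log(1+x^2/c^2)=2\int_0^\infty(1-\cos tx)e^{-ct}\,dt/t$, as one sees by differentiating in $x$. Summing over $c=2\pi k$,
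\[
  s(x)=2\int_0^\infty(1-\cos tx)\,d\sigma(t),\qquad d\sigma(t)=\frac{dt}{t(e^{2\pi t}-1)}.
\]
Since $\nu$ has total mass zero, it follows that
\begin{equation}\label{Q}
  Q=\int_0^\infty|\widehat\nu(t)|^2d\sigma(t).
\end{equation}
In particular $0<G\le1$. Moving $\lambda_1$ by $\delta$ changes $\widehat\nu(t)$ by at most $t|\delta|$. Because $\int t^2d\sigma=\frac1{24}$, it changes $\sqrt Q=\|\widehat\nu\|_{L^2(\sigma)}$ by at most $|\delta|/2$. The function $r\mapsto e^{-r^2}$ is $1$-Lipschitz and $G$ is smooth, so $|\partial G/\partial\lambda_1|\le\frac12$.

Let $X=\int x\,d\nu(x)$. Then $\Phi^2$ is proportional to $e^{-X/2}$ times the density of $\E_n$. By Jensen's inequality, used twice,
\[
  m_n=\frac{\E_ne^{-Q-X/2}}{\E_ne^{-X/2}}
  \ge\frac{e^{-\E_nQ}\,e^{-\E_nX/2}}{\E_ne^{-X/2}}
  \ge\frac{e^{-\E_nQ}}{\E_ne^{X/2}\ \E_ne^{-X/2}}.
\]
The last denominator is bounded by Proposition~\ref{prop:unitary}(b). By \eqref{Q} and Corollary~\ref{cor:nu}, we have $\E_nQ\le C\int t^2e^{2t}d\sigma(t)$, which is finite and independent of $n$.
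\end{proof}

In the next two proofs we use Andr\'eief's identity
\[
  \int_{\R^k}\det\big(f_j(\lambda_i)\big)\det\big(g_j(\lambda_i)\big)\,d\lambda=k!\,\det\Big(\int_\R f_ig_j\Big)
\]
for two families of $k$ functions.

\begin{proof}[Proof of Lemma \ref{lem:formula}]
We have $\widetilde K_n(x,y)=\sum_{j=0}^{n-1}f_j(x)g_j(y)$, where
\[
  f_j(x)=p_j(x)\,\omega(x),\qquad g_j(y)=h_j^{-1}q_j(e^y)\,\omega(y)\,e^{-2nF(y)+y/2}.
\]
The $f_j$ span $\HH$, and $\int f_jg_k=\delta_{jk}$. This proves the first claim.

Put $\mathbf f(\lambda)=\det(f_j(\lambda_i))$ and $\mathbf g(\lambda)=\det(g_j(\lambda_i))$. Expand both determinants along the row $i=1$. By Andr\'eief's identity, the product of the cofactors of $f_j(\lambda_1)$ and $g_k(\lambda_1)$ has integral $(n-1)!\,\delta_{jk}$, and $\int\mathbf f\,\mathbf g\,d\lambda=n!$. Therefore
\begin{equation}\label{ratio}
  \widetilde K_n(x,y)=\frac{n\int\mathbf f(x,\lambda')\,\mathbf g(y,\lambda')\,d\lambda'}{\int\mathbf f\,\mathbf g\,d\lambda}.
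\end{equation}
Let $\propto$ denote equality up to a nonzero factor independent of $\lambda$. Vandermonde's formula gives $\mathbf f\propto\Phi$ and, together with \eqref{s} and \eqref{F},
\begin{align*}
  \mathbf g&\propto\Phi\,\exp\bigg(\frac{n-1}2\sum_j\lambda_j+\sum_{i<j}s(\lambda_i-\lambda_j)+\sum_j\Big(\frac{\lambda_j}2-2nF(\lambda_j)\Big)\bigg)\\
  &\propto\Phi\,\exp\bigg(\frac12\sum_{i,j}s(\lambda_i-\lambda_j)-n\sum_j\int s(\lambda_j-y)\,d\mu(y)\bigg)
  \ \propto\ \Phi\,G .
\end{align*}
The factor $e^{-x/4}$ in $\omega$ was chosen to make the linear terms cancel here. Substituting into \eqref{ratio} gives \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
All norms below are $L^2$ norms. Fubini's theorem applies throughout, because $\omega$ decays faster than any exponential. Define $\Lambda:L^2(\R)\to L^2(\R^{n-1})$ by
\[
  (\Lambda\varphi)(\lambda')=\sqrt n\int\varphi(z)\,\Phi(z,\lambda')\,dz .
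\]
If $e_1,\dots,e_n$ is a real orthonormal basis of $\HH$, then $\Phi=\pm(n!)^{-1/2}\det(e_j(\lambda_i))$. Expansion along the first row gives $\sqrt n\,\Phi(z,\lambda')=\sum_je_j(z)\Phi_j(\lambda')$, where the $\Phi_j$ are orthonormal by Andr\'eief's identity. By Bessel's inequality,
\begin{equation}\label{bessel}
  \|\Lambda\varphi\|\le\|\varphi\| .
\end{equation}
This is the familiar bound for a fermionic annihilation operator.

Put $k_y(z)=e^{(z-y)/4}P_n(y,z)$. The reproducing property of $P_n$ says that $\int k_y\varphi=\varphi(y)$ for $\varphi\in\HH$. As $\Phi(\cdot,\lambda')\in\HH$, we obtain
\begin{equation}\label{repro}
  \Lambda k_y=\sqrt n\,\Phi(y,\cdot).
\end{equation}
Fix $x$ and $y$, and let $U(t,\lambda')=e^{(y-t)/2}G(t,\lambda')$. We now write the two kernels in the same form. First, inserting \eqref{repro} into \eqref{formula} gives
\begin{equation}\label{first}
  m_n\widetilde K_n(x,y)=n\iint\Phi(x,\lambda')\,\Phi(z,\lambda')\,k_y(z)\,U(y,\lambda')\,dz\,d\lambda'.
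\end{equation}
Second, the function $z\mapsto e^{(y-z)/4}P_n(z,y)=e^{(y-z)/2}k_y(z)$ belongs to $\HH$, so $\widetilde K_n$ reproduces it. By \eqref{formula}, this means that
\begin{equation}\label{second}
  m_ne^{(y-x)/4}P_n(x,y)=n\iint\Phi(x,\lambda')\,\Phi(z,\lambda')\,k_y(z)\,U(z,\lambda')\,dz\,d\lambda'.
\end{equation}

Let $\chi_t(z)$ equal $1$ if $y<t<z$, $-1$ if $z<t<y$, and $0$ otherwise. Then
\[
  U(z,\lambda')-U(y,\lambda')=\int_\R\chi_t(z)\,\partial_tU(t,\lambda')\,dt,
\]
which separates $z$ from $\lambda'$. Subtracting \eqref{first} from \eqref{second} and using \eqref{repro} at $x$, we get
\[
  m_n\Big(e^{(y-x)/4}P_n(x,y)-\widetilde K_n(x,y)\Big)
  =\int_\R\int_{\R^{n-1}}(\Lambda k_x)(\lambda')\ \partial_tU(t,\lambda')\ \big(\Lambda(\chi_tk_y)\big)(\lambda')\,d\lambda'\,dt .
\]
Lemma~\ref{lem:G} gives $|\partial_tU|\le e^{|t-y|/2}$. By the Cauchy--Schwarz inequality in $\lambda'$ and \eqref{bessel},
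\begin{equation}\label{almost}
  m_n\Big|e^{(y-x)/4}P_n(x,y)-\widetilde K_n(x,y)\Big|\le\|k_x\|\int_\R e^{|t-y|/2}\,\|\chi_tk_y\|\,dt .
\end{equation}

It remains to bound the two factors. We have $k_y(z)^2\le e^{|z-y|}P_n(y,z)^2$ for all $y$ and $z$, so $\|k_x\|^2\le P_n(x,x)+D_n(x)$ by \eqref{proj}. Since $\int e^{-|t-y|}dt=2$, the Cauchy--Schwarz inequality in $t$ gives
\[
  \Big(\int e^{|t-y|/2}\|\chi_tk_y\|\,dt\Big)^2
  \le2\int e^{2|t-y|}\|\chi_tk_y\|^2dt
  =\int\big(e^{2|z-y|}-1\big)k_y(z)^2dz\le D_n(y).
\]
Multiplying \eqref{almost} by $e^{(x-y)/4}/m_n$ yields \eqref{compare}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Borodin}
A.~Borodin.
Biorthogonal ensembles.
{\em Nuclear Phys. B}, 536(3):704--732, 1999.

\bibitem{BH}
E.~Br\'ezin and S.~Hikami.
Level spacing of random matrices in an external source.
{\em Phys. Rev. E}, 58(6):7176--7185, 1998.

\bibitem{Charlier}
C.~Charlier.
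Asymptotics of Hankel determinants with a one-cut regular potential and Fisher--Hartwig singularities.
{\em Int. Math. Res. Not. IMRN}, (24):7515--7576, 2019. arXiv:1706.03579.

\bibitem{CW14}
T.~Claeys and D.~Wang.
Random matrices with equispaced external source.
{\em Comm. Math. Phys.}, 328(3):1023--1077, 2014. Theorem numbers refer to arXiv:1212.3768.

\bibitem{CW22}
T.~Claeys and D.~Wang.
Universality for random matrices with equi-spaced external source: a case study of a biorthogonal ensemble, 2022. arXiv:2202.03827.

\bibitem{DG}
P.~Deift and D.~Gioev.
Universality at the edge of the spectrum for unitary, orthogonal, and symplectic ensembles of random matrices.
{\em Comm. Pure Appl. Math.}, 60(6):867--910, 2007.

\bibitem{DKMVZ}
P.~Deift, T.~Kriecherbauer, K.~T.-R. McLaughlin, S.~Venakides, and X.~Zhou.
Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory.
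{\em Comm. Pure Appl. Math.}, 52(11):1335--1425, 1999.

\bibitem{GV}
F.~G\"otze and M.~Venker.
Local universality of repulsive particle systems and random matrices.
{\em Ann. Probab.}, 42(6):2207--2242, 2014.

\bibitem{Johansson}
K.~Johansson.
On fluctuations of eigenvalues of random Hermitian matrices.
{\em Duke Math. J.}, 91(1):151--204, 1998.

\bibitem{KS}
N.~Kerzman and E.~M. Stein.
The Cauchy kernel, the Szeg\H{o} kernel, and the Riemann mapping function.
{\em Math. Ann.}, 236(1):85--93, 1978.

\bibitem{KV}
T.~Kriecherbauer and M.~Venker.
Edge statistics for a class of repulsive particle systems.
{\em Probab. Theory Related Fields}, 170(3--4):617--655, 2018.

\bibitem{Kuijlaars}
A.~B.~J. Kuijlaars.
Universality.
Chapter 6 of {\em The Oxford Handbook of Random Matrix Theory}. Oxford University Press, 2011. arXiv:1103.5922.

\bibitem{Lubinsky}
D.~S. Lubinsky.
A new approach to universality limits involving orthogonal polynomials.
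{\em Ann. of Math. (2)}, 170(2):915--939, 2009.

\bibitem{ST}
E.~B. Saff and V.~Totik.
{\em Logarithmic Potentials with External Fields}.
Springer, Berlin, 1997.

\bibitem{Shcherbina}
M.~Shcherbina.
Change of variables as a method to study general $\beta$-models: bulk universality.
{\em J. Math. Phys.}, 55(4):043504, 2014.

\bibitem{WZ}
D.~Wang and L.~Zhang.
A vector Riemann--Hilbert approach to the Muttalib--Borodin ensembles.
{\em J. Funct. Anal.}, 282(7):109380, 2022.

\bibitem{ZJ}
P.~Zinn-Justin.
Random Hermitian matrices in an external field.
{\em Nuclear Phys. B}, 497(3):725--732, 1997.

\end{thebibliography}

\end{document}
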